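# Normal isofibrations and the recognition of ∞-cosmoi

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bourke and Lack proved that a 2-category has flexible limits if and only if its normal isofibrations make it a Cauchy complete ∞-cosmos. We extend this theorem to all categories enriched in quasi-categories. One further condition appears, and it is automatic for 2-categories. Every accessible ∞-cosmos arises from the extended theorem, so its isofibrations are determined by its enrichment. We deduce that the homotopy colimit axiom for accessible ∞-cosmoi is redundant. For 2-categories we also remove the splitting of idempotents from the existence theorem, so that strict algebras and pseudomorphisms form an ∞-cosmos for every 2-monad on a complete 2-category. Two counterexamples show that the remaining hypotheses cannot simply be dropped.

## 1. Introduction

### 1.1. Previous results

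Call a simplicially enriched category *locally fibrant* if its homs are quasi-categories. An *∞-cosmos* [RV] is a locally fibrant category $\mathcal K$ with a class of *isofibrations* such that:

- the class is closed under composition and contains the isomorphisms and the maps to the terminal object;
- each $\mathcal K(X,-)$ sends isofibrations to isofibrations of quasi-categories;
- $\mathcal K$ has products, powers, pullbacks of isofibrations and limits of countable towers of isofibrations;
- isofibrations are closed under products, pullbacks, limits of countable towers and Leibniz powers by monomorphisms.

It is *Cauchy complete* if idempotents split and isofibrations are closed under retracts. A simplicial functor is *cosmological* if it preserves isofibrations and the listed limits. We regard 2-categories as locally fibrant categories by taking nerves. A *2-cosmos* is an ∞-cosmos of this form.

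A weight is *cellular* if it is built by attaching cells $(\partial\Delta^n\to\Delta^n)\times\mathcal C(c,-)$. Every ∞-cosmos has all limits with cellular weights [RV, Proposition 6.2.8]. Riehl and Verity call these weights flexible. We reserve that word for the 2-categorical limits generated by PIE limits (products, inserters, equifiers) and splittings of idempotents [BKPS].

The strongest converse I know is the following.

> **Theorem** (Bourke–Lack [BL, Theorems 4.4 and 4.5]). A 2-category has flexible limits if and only if its normal isofibrations make it a Cauchy complete 2-cosmos. This is then its smallest Cauchy complete 2-cosmos structure.

It builds on Bourke's result [B, Proposition A.1] that having flexible limits is equivalent to having

$$\text{products, powers, pullbacks of discrete isofibrations, and splittings of idempotents.}\tag{1}$$

Later work applies the theorem [CM] or supplies more 2-categories satisfying its hypothesis [GT]. I know of no extension beyond flexibly complete 2-categories.

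An ∞-cosmos is *accessible* [BL′, Definition 3.1] if:

- **(A1)** it is accessible as a simplicial category;
- **(A2)** its isofibrations form an accessible, accessibly embedded full subcategory of the arrow category;
- **(A3)** for some regular $\kappa$, its $\kappa$-filtered colimits are homotopy colimits.

Examples include quasi-categories, complete Segal spaces and the standard ∞-cosmoi constructed from them [BL′]. For 2-cosmoi, (A3) can be replaced by accessibility of the equivalences [BL, Theorem 5.5]. Uniqueness of the Cauchy complete structure was known for 2-categories in which all representable isofibrations are normal [BL, Corollary 4.6].

### 1.2. New results

Let $\mathbb I$ be the nerve of the free-standing isomorphism. A *homotopy* $h\colon f\simeq g$ between maps $X\to A$ is a map $\mathbb I\to\mathcal K(X,A)$ with endpoints $f,g$. The *homotopy inserter* of $f,g$ is the universal map $k$ into $X$ equipped with a homotopy $fk\simeq gk$.

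**Definition.** Let $\mathcal K$ be locally fibrant.

- A map $i\colon X\to Y$ is a *deformation inclusion* if there are $r\colon Y\to X$ with $ri=1$ and $H\colon ir\simeq 1$ with $Hi$ constant.
- A *normal isofibration* is a map with the right lifting property against all deformation inclusions.
- $\mathcal K$ is *normal* if $\mathcal K(i,A)$ is an isofibration for every deformation inclusion $i$ and every object $A$.

Since $\mathcal K(i,A)$ is always an equivalence, normality says that it is a trivial fibration.

**Theorem A.** *For a locally fibrant category $\mathcal K$, the following are equivalent.*

1. *$\mathcal K$ is normal, has cellular limits, and idempotents split.*
2. *$\mathcal K$ is normal, has products, powers and homotopy inserters, and idempotents split.*
3. *The normal isofibrations make $\mathcal K$ a Cauchy complete ∞-cosmos.*

*This is then the smallest Cauchy complete ∞-cosmos structure on $\mathcal K$. Moreover, a simplicial functor from $\mathcal K$ to a Cauchy complete ∞-cosmos is cosmological as soon as it preserves products, powers and homotopy inserters.*

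Every 2-category is normal, because a surjective equivalence of categories is an isofibration. In a 2-category our normal isofibrations are the usual ones [BL, Proposition 3.4]. So Theorem A contains the Bourke–Lack theorem.

Categories enriched in simplicial abelian groups are also normal, since split surjections of simplicial groups are Kan fibrations. The next theorem shows that Theorem A also accounts for every accessible ∞-cosmos.

**Theorem B.** *Let $\mathcal K$ be an ∞-cosmos satisfying (A1), whose isofibrations are closed in the arrow category under $\lambda$-filtered colimits for some regular $\lambda$. Then:*

- *(a) its isofibrations are exactly the normal isofibrations;*
- *(b) it satisfies (A2) and (A3).*

*In particular, (A3) is redundant, and a locally fibrant category has at most one accessible ∞-cosmos structure. It has one if and only if it is accessible and normal, has cellular limits, and its normal isofibrations are closed under $\lambda$-filtered colimits for some $\lambda$.*

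For example, Theorems A and B imply that every simplicial right adjoint between accessible ∞-cosmoi is cosmological.

For 2-categories, the last hypothesis in (1) can be deleted if we change the isofibrations.

**Theorem C.** *Every 2-category with products, powers and pullbacks of discrete isofibrations is a 2-cosmos. Its isofibrations are the maps $p\colon E\to B$ for which some $(p,c)\colon E\to B\times C$ is a discrete isofibration. This applies to the 2-category $T\text{-Alg}$ of strict algebras and pseudomorphisms, for every 2-monad $T$ on a complete 2-category.*

Thus strict monoidal categories and strong monoidal functors form a 2-cosmos, although their normal isofibrations do not give one [BL, Example 4.8].

**Theorem D.** *Each of the following exists and admits no ∞-cosmos structure, for any choice of isofibrations:*

- *(a) a category enriched in Kan complexes, with cellular limits and split idempotents;*
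- *(b) a 2-category with PIE limits, and hence with cellular limits.*

So neither normality nor the splitting of idempotents can be omitted from Theorem A(1), even to obtain some ∞-cosmos structure. Nor can the hypothesis of Theorem C be weakened to PIE limits.

## 2. Preliminaries

All limits and colimits are enriched. We use the Joyal model structure on simplicial sets and the induced projective model structures on weights. Joyal weak equivalences and trivial fibrations are closed under filtered colimits.

A map of $\mathcal K$ is an *equivalence*, or a *representable isofibration*, if every $\mathcal K(X,-)$ sends it to an equivalence, or to an isofibration. Homotopies can be reversed. Given $z\colon S\to X$, a homotopy $h$ is *constant on $S$* if $hz$ is constant.

For a monomorphism $j\colon U\to V$ and a map $U\to\mathcal K(B,A)$, the *$j$-inserter* is the object representing
$$X\longmapsto \mathcal K(X,B)\times_{\mathcal K(X,A)^U}\mathcal K(X,A)^V .$$
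This is a cellular limit. Its weight lives on the two-object category with $\mathcal C(0,1)=U$, and is obtained from $\mathcal C(0,-)$ by attaching $j\times\mathcal C(1,-)$.

In an ∞-cosmos, the projection from a $j$-inserter to $B$ is a pullback of $A^j\colon A^V\to A^U$, and so is an isofibration. Homotopy inserters are the case $\{0,1\}\to\mathbb I$. We call the case $\partial\Delta^n\to\Delta^n$ an *$n$-inserter*.

Suppose $\mathcal K$ has products, powers and homotopy inserters. For $f\colon E\to B$, let $L_f$ be the universal object with maps $u_f\colon L_f\to E$ and $v_f\colon L_f\to B$ and a homotopy $\gamma\colon fu_f\simeq v_f$. Then

$$v_f\ \text{ is a pullback of } B^{\mathbb I}\to B\times B,\ \text{ followed by the projection } E\times B\to B. \tag{2}$$

The constant homotopy at $f$ defines $d_f\colon E\to L_f$, with $u_fd_f=1$ and $v_fd_f=f$.

Precomposing $\gamma$ with $\min\colon\mathbb I\times\mathbb I\to\mathbb I$ gives a homotopy $H_f\colon d_fu_f\simeq1$. It satisfies $v_fH_f=\gamma$, and $H_fd_f$ is constant. Thus $d_f$ is a deformation inclusion.

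The following lemma identifies normal isofibrations as the analogue of Hurewicz's regular fibrations. It extends [BL, Propositions 3.3 and 3.4].

**Lemma 2.1 (transport).** *A map $p\colon E\to B$ is a normal isofibration if and only if there is $\ell\colon L_p\to E$ with $\ell d_p=1$ and $p\ell=v_p$.*

*In that case, given $f\colon X\to E$, every homotopy $h\colon pf\simeq g$ has a lift $\tilde h$ starting at $f$ such that $\tilde hz$ is constant whenever $hz$ is. Here $z\colon S\to X$ may be a map in any simplicial category into which $\mathcal K$ embeds fully, preserving $L_p$.*

*Proof.* If $p$ is normal, lifting against $d_p$ gives $\ell$.

Given $\ell$, let $k\colon X\to L_p$ classify $(f,h)$ and put $\tilde h=\ell H_pk$. It starts at $\ell d_pu_pk=f$, and $p\tilde h=v_pH_pk=h$. If $hz$ is constant, then $kz=d_pfz$, so $\tilde hz$ is constant.

Finally, let $(i,r,H)$ be a deformation inclusion and suppose $pf=gi$. Lift $gH\colon pfr\simeq g$ in this way, starting at $fr$. The endpoint $t$ satisfies $pt=g$ and $ti=fri=f$. So $p$ is normal. ∎

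In particular, a normal isofibration $p$ is a retract of $v_p$ over $B$. By (2) it is a representable isofibration, and

$$\text{in a Cauchy complete ∞-cosmos, every normal isofibration is an isofibration.}\tag{3}$$

## 3. Proof of Theorem A

The implication 1 ⇒ 2 is immediate.

For 3 ⇒ 1, cellular limits exist by [RV, Proposition 6.2.8]. Each $A^j$ is an isofibration, so it lifts against every deformation inclusion $i$. By adjunction, $\mathcal K(i,A)$ lifts against every monomorphism $j$. Hence $\mathcal K$ is normal.

Now assume 2. Normal isofibrations are defined by a right lifting property. They therefore contain the isomorphisms and are closed under composition, retracts, products, and those pullbacks and limits of towers that exist. They include the maps $A\to1$, because deformation inclusions have retractions. We have seen that they are representable isofibrations.

For the remaining axioms, embed $\mathcal K$ in the possibly large category of simplicial presheaves on $\mathcal K$. Since idempotents split, retracts of representables are representable.

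**Pullbacks.** Let $p\colon E\to B$ be normal and $g\colon C\to B$ arbitrary. The presheaf $E\times_BC$ is a retract of $L_p\times_BC$. The latter is the homotopy inserter of two maps $E\times C\to B$. Hence $E\times_BC$ is representable.

**Towers.** Let $p_n\colon E_{n+1}\to E_n$ be normal for $n\geq0$, and let $F$ be the limit presheaf. Let $P$ be the universal object with maps $\pi_n\colon P\to E_n$ and homotopies $p_n\pi_{n+1}\simeq\pi_n$. It is a homotopy inserter of two endomorphisms of $\prod_nE_n$. Constant homotopies define a map $\iota\colon F\to P$.

For maps out of $P$, write $a\sim b$ if they are joined by a finite chain of homotopies, each constant on $F$. We construct maps $r_n\sim\pi_n$ with $p_nr_{n+1}=r_n$.

Put $r_0=\pi_0$. Given $r_n$, we have
$$p_n\pi_{n+1}\sim\pi_n\sim r_n.$$
Lift this chain by Lemma 2.1, starting at $\pi_{n+1}$, and let $r_{n+1}$ be its endpoint.

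The $r_n$ define $r\colon P\to F$. Since $r_n\iota=\pi_n\iota$ for all $n$, we have $r\iota=1$. Hence $F$ is representable.

**Leibniz powers.** Let $\mathcal R$ be the class of maps of presheaves $F\to F'$ such that
$$F(Y)\longrightarrow F(X)\times_{F'(X)}F'(Y)$$
is a trivial fibration for every deformation inclusion $X\to Y$. This class is closed under composition, pullback, retracts and Leibniz powers by monomorphisms, because trivial fibrations are.

By normality, $\mathcal R$ contains $A\to1$ for every $A\in\mathcal K$. It therefore contains every $A^j$, every $v_f$ by (2), and every normal isofibration. Conversely, a map of $\mathcal K$ lying in $\mathcal R$ is normal, since trivial fibrations are surjective on vertices.

Thus, if $p\colon E\to B$ is normal, so is $p^U$. The pullback $E^U\times_{B^U}B^V$ then exists in $\mathcal K$, and the Leibniz map from $E^V$ to it is normal. This proves 3.

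Minimality is statement (3) of Section 2. For the last assertion, let $\Phi$ preserve products, powers and homotopy inserters. It preserves $L_p$ and the equations defining $\ell$. So it sends normal isofibrations to normal isofibrations, and these are isofibrations in the target.

The pullbacks and limits of towers above were obtained by splitting idempotents constructed from products, homotopy inserters and the maps $\ell$. The functor $\Phi$ sends these to the corresponding idempotents constructed from the maps $\Phi\ell$. Every functor preserves splittings of idempotents, so $\Phi$ is cosmological. ∎

## 4. Accessibility forces normality

The next argument is a swindle in the style of Eilenberg and Chase. We solve many copies of a lifting problem at once, ignoring the upper triangle. Presentability then forces that triangle to commute in some copy.

**Lemma 4.1.** *Let $\mathcal K$ be an accessible locally fibrant category with products. Let $\mathcal P$ be a class of maps that contains the identities and is closed under products. Suppose that, for some $\lambda$, every $\lambda$-filtered colimit of maps in $\mathcal P$ is a representable isofibration. Then every map in $\mathcal P$ is a normal isofibration.*

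*Proof.* Let $p\colon E\to B$ lie in $\mathcal P$, and let $i\colon X\to Y$ be a deformation inclusion with data $r,H$. Suppose $f\colon X\to E$ and $g\colon Y\to B$ satisfy $pf=gi$. Choose a regular $\kappa\geq\lambda$ such that $\kappa$-filtered colimits exist and $X$ is $\kappa$-presentable.

For an object $z\colon X\to Z$ under $X$ and an ordinal $\alpha<\kappa$, put
$$Z_\alpha=X\times\prod_{\xi<\alpha}Z .$$
For $\alpha\leq\beta$, let $Z_\alpha\to Z_\beta$ keep the old coordinates and set each new one equal to $z\,\mathrm{pr}_X$. Let $Z_\infty$ be the colimit of this chain.

There are maps $\mathrm{pr}_X\colon Z_\infty\to X$ and $\mathrm{pr}_\xi\colon Z_\infty\to Z$ for $\xi<\kappa$. On $Z_\alpha$, the map $\mathrm{pr}_\xi$ is the $\xi$-th projection if $\xi<\alpha$, and is $z\,\mathrm{pr}_X$ otherwise.

A map $\varphi$ under $X$ induces a map $\varphi_\infty$ compatible with these projections. Since the colimits are enriched, a homotopy $\varphi\simeq\psi$ constant on $X$ induces a homotopy $\varphi_\infty\simeq\psi_\infty$.

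Regard $Y,E,B$ as objects under $X$ via $i,f,pf$. The homotopy $gH\colon pfr\simeq g$ induces $p_\infty(fr)_\infty\simeq g_\infty$. The map $p_\infty$ is a $\kappa$-filtered colimit of maps in $\mathcal P$, hence a representable isofibration. Lifting the homotopy gives
$$\sigma\colon Y_\infty\to E_\infty\qquad\text{with}\qquad p_\infty\sigma=g_\infty .$$

Let $o\colon X=Y_0\to Y_\infty$ be the coprojection. Then $\mathrm{pr}_X\sigma o=\mathrm{pr}_Xg_\infty o=1_X$. By presentability, $\sigma o$ factors through some $E_\alpha$. Therefore
$$\mathrm{pr}_\alpha\,\sigma o=f\,\mathrm{pr}_X\,\sigma o=f .$$

Define $k\colon Y\to Y_{\alpha+1}\to Y_\infty$ with $X$-coordinate $r$, with $\xi$-th coordinate $ir$ for $\xi<\alpha$, and with $\alpha$-th coordinate $1_Y$. Then $ki=o$. The map $t=\mathrm{pr}_\alpha\sigma k$ satisfies $ti=f$ and $pt=g\,\mathrm{pr}_\alpha k=g$. ∎

**Proof of Theorem B(a).** By Lemma 4.1, every isofibration is normal. The splitting of an idempotent is a $\lambda$-filtered colimit for every $\lambda$, so $\mathcal K$ is Cauchy complete. The converse now follows from (3). ∎

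## 5. Proof of Theorem B(b)

Let $\mathcal K$ be as in Theorem B. Enlarging $\lambda$, assume that it is uncountable and that $\mathcal K$ is $\lambda$-accessible as a simplicial category.

Let $\mathcal G$ be a small full subcategory representing the $\lambda$-presentable objects, and put $\mathcal M=[\mathcal G^{\mathrm{op}},\mathbf{sSet}]$. The restricted Yoneda functor $\mathcal K\to\mathcal M$ is fully faithful and preserves limits and $\lambda$-filtered colimits [BL′, proof of Lemma 3.4]. We regard $\mathcal K$ as a replete full subcategory of $\mathcal M$.

We first find a set of maps in $\mathcal M$ that detects isofibrations. From it we obtain a set of objects that detects equivalences, and this implies (A3).

### 5.1. A set of maps detecting isofibrations

The following construction adapts the weak adjoint functor theorem of [BLV]. Normality turns its weak uniqueness property into a lifting property.

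**Lemma 5.1.** *For each $\lambda$-presentable $S\in\mathcal M$ there is a map $m\colon S\to R$, with $R\in\mathcal K$, having the left lifting property against all isofibrations.*

*Proof.* The functor $W=\mathcal M(S,-)\colon\mathcal K\to\mathbf{sSet}$ preserves $\lambda$-filtered colimits. Choose a cellular weight $Q$ on $\mathcal G$ and a pointwise trivial fibration $t\colon Q\to W|_{\mathcal G}$.

Extend $Q$ to $\mathcal K$ by left Kan extension. The extension preserves $\lambda$-filtered colimits, so the induced map $t\colon Q\to W$ is a pointwise trivial fibration on all of $\mathcal K$.

Let $R$ be the $Q$-weighted limit of $\mathcal G\to\mathcal K$, with cone $\pi\colon Q\to\mathcal K(R,-)$. This is also a limit in $\mathcal M$, so there is $m\colon S\to R$ with $m^*\pi=t$.

Choose a vertex $x\in Q(R)$ over $m$, and put $e=\pi(x)\colon R\to R$. The map $\hat x\colon\mathcal K(R,-)\to Q$ corresponding to $x$ satisfies $t\hat x=m^*$ and $\pi\hat x=e^*$.

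Hence the endomorphism $\hat x\pi$ of $Q$ lies over $W$. As $Q$ is cellular and $t$ is a trivial fibration, there is a homotopy $\Theta\colon Q\times\mathbb I\to Q$ over $W$ from $\hat x\pi$ to the identity. By the universal property of $R$, the map $\pi\Theta$ defines a homotopy $e\simeq1_R$. This homotopy is constant on $S$, because $m^*\pi\Theta=t\Theta$ is constant.

Now let $p\colon E\to B$ be an isofibration, and let $a\colon S\to E$ and $g\colon R\to B$ satisfy $pa=gm$. Choose a vertex $y\in Q(E)$ over $a$, so that $\pi(y)m=a$.

The vertices $p_*y$ and $g_*x$ lie in the same fibre of $Q(B)\to W(B)$, so a map from $\mathbb I$ joins them in that fibre. Applying $\pi$ gives the first of two homotopies
$$p\,\pi(y)\simeq ge\simeq g,$$
both constant on $S$. By Theorem B(a) and Lemma 2.1, they lift to homotopies constant on $S$, starting at $\pi(y)$. The final endpoint is the required filler. ∎

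**Lemma 5.2.** *There is a set $J$ of maps of $\mathcal M$ with the following property. A map $q\colon Z\to B$ in $\mathcal M$, with $B\in\mathcal K$, has the right lifting property against $J$ if and only if $Z\in\mathcal K$ and $q$ is an isofibration. Moreover, (A2) holds.*

*Proof.* Since $\mathbb I$ is countable, the endofunctor $f\mapsto v_f$ of the arrow category of $\mathcal K$ preserves $\lambda$-filtered colimits. By [AR, Theorem 2.19], there is a regular $\mu\geq\lambda$ such that the arrow category is $\mu$-accessible and this functor preserves $\mu$-presentable objects.

Let $J$ consist of one map from Lemma 5.1 for each $\lambda$-presentable $S$, and the map $d_f$ for each $\mu$-presentable arrow $f$, with $S$ and $f$ taken up to isomorphism. Isofibrations lift against $J$, by Lemma 5.1 and Theorem B(a).

Conversely, suppose $q$ lifts against $J$. Then so does $Z\to1$. Every map to $Z$ from a $\lambda$-presentable object of $\mathcal M$ therefore factors through an object of $\mathcal K$, and hence through an object of $\mathcal G$. So the objects of $\mathcal G$ form a cofinal $\lambda$-filtered subdiagram of the canonical diagram of $Z$. This gives $Z\in\mathcal K$.

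Similarly, lifting against $d_f$ shows that each map $f\to q$ from a $\mu$-presentable arrow factors through $v_f$. Thus $q$ is a $\mu$-filtered colimit of $\mu$-presentable isofibrations, and so is an isofibration. This description applies to every isofibration, which proves (A2). ∎

### 5.2. A set of objects detecting equivalences

The *size* of an object of $\mathcal M$ is its total number of simplices. Fix an uncountable regular $\rho$ greater than $|J|$, the total number of simplices of $\mathcal G$, and the sizes of the domains and codomains in $J$.

The small object argument for $J$ converges in $\rho$ steps. By Lemma 5.2, it factors any map with codomain in $\mathcal K$ as a $J$-cell complex followed by an isofibration of $\mathcal K$.

For each $S\in\mathcal M$ of size at most $\rho$, up to isomorphism, choose a $J$-cell complex $S\to T_S$ with $T_S\in\mathcal K$. Let $\mathcal T$ be the set of these objects. Call an isofibration $p$ *$\mathcal T$-trivial* if $\mathcal K(T,p)$ is a trivial fibration for all $T\in\mathcal T$. Such maps are closed under Leibniz powers by monomorphisms.

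**Proposition 5.3.** *Every $\mathcal T$-trivial isofibration is an equivalence.*

The proof restricts cell complexes to elementary submodels, a technique developed by Cox; see [CKR].

*Proof.* Fix $X\in\mathcal K$. It suffices to show that every map $X\to B$ lifts through every $\mathcal T$-trivial $p\colon E\to B$. Applying this to the Leibniz powers of $p$ then shows that $\mathcal K(X,p)$ is a trivial fibration.

Choose a $J$-cell complex $c\colon X\times\mathbb I\to C$ with $C\in\mathcal K$. Factor its restriction to $X\times\{0\}$ as a $J$-cell complex $z\colon X\to Z$ followed by an isofibration $q\colon Z\to C$. Lifting the homotopy $c$ gives
$$s\colon X\times\mathbb I\to Z,\qquad s|_{X\times\{0\}}=z,\qquad qs=c .$$

**Step 1: restriction to submodels.** Let $\mathfrak d$ be the tuple consisting of $\mathcal G$, $J$, these objects and maps, and the cell presentations of $c$ and $z$. Choose a sufficiently large regular $\theta$, with $\mathfrak d$ in the set $H(\theta)$ of sets of hereditary cardinality less than $\theta$.

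Call $N\prec(H(\theta),\in)$ *good* if $\mathfrak d\in N$ and $\rho+1\subseteq N$. Every element of a good $N$ that has cardinality at most $\rho$ is a subset of $N$.

If a presheaf $Y$ belongs to $N$, then its simplices lying in $N$ form a subpresheaf $Y_N$. Maps belonging to $N$ restrict to these subpresheaves. For diagrams belonging to $N$, the following hold:

- $Y_N=Y$ if $Y$ has size at most $\rho$, and $(Y\times\mathbb I)_N=Y_N\times\mathbb I$ for any $Y$;
- $(\coprod_{k\in K}Y_k)_N=\coprod_{k\in K\cap N}(Y_k)_N$;
- $(-)_N$ preserves pushouts and colimits of chains of length at most $\rho$.

The last statement follows from elementarity. An element of the colimit that lies in $N$ has a representative in $N$. Two such representatives of the same element are linked by a finite zigzag in $N$.

Let $Y^0\to Y^\rho$ be either $c$ or $z$. Write $Y^\beta$ for its stages and $K_\beta$ for the set of cells attached to $Y^\beta$. By the facts above, $Y^0_N\to Y^\rho_N$ is a $J$-cell complex with cells $K_\beta\cap N$.

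For good $N\subseteq N'$, the map
$$Y^0_{N'}\sqcup_{Y^0_N}Y^\rho_N\longrightarrow Y^\rho_{N'}\tag{4}$$
is also a $J$-cell complex. Its stages are $Y^\beta_{N'}\sqcup_{Y^\beta_N}Y^\rho_N$, and the cells attached at stage $\beta$ are those in $K_\beta\cap(N'\setminus N)$.

**Step 2: homotopy extension.** We claim that, for good $N\subseteq N'$, the inclusion
$$(X_{N'}\times\{0\})\cup(X_N\times\mathbb I)\longrightarrow X_{N'}\times\mathbb I$$
lifts against every isofibration $p\colon E\to B$.

Take compatible maps $f\colon X_{N'}\to E$, $h\colon X_N\times\mathbb I\to E$ and $b\colon X_{N'}\times\mathbb I\to B$.

1. Extend $h$ along the cell complex $X_N\times\mathbb I\to C_N$ to a map $h'\colon C_N\to E$.
2. Using (4) for $c$, extend $(b,ph')$ to a map $b'\colon C_{N'}\to B$.
3. The map $(f,h'q)\colon X_{N'}\sqcup_{X_N}Z_N\to E$ lies over $b'q\colon Z_{N'}\to B$. Using (4) for $z$, extend it to $t\colon Z_{N'}\to E$ with $pt=b'q$.

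The homotopy $ts$ starts at $f$. On $X_N\times\mathbb I$ it equals $h'qs=h'c=h$, and $pts=b'qs=b$. This proves the claim.

**Step 3: induction.** We show, by induction on the cardinality of a good $N$, that every $g\colon X_N\to B$ lifts through every $\mathcal T$-trivial $p\colon E\to B$.

If $|N|=\rho$, extend $g$ along $X_N\to T_{X_N}$, lift the extension, and restrict.

If $|N|>\rho$, use Skolem hulls to write $N$ as the union of a continuous chain of good submodels $N_\alpha$ of smaller cardinality. Put $X_\alpha=X_{N_\alpha}$. We construct compatible lifts $f_\alpha\colon X_\alpha\to E$. The inductive hypothesis supplies $f_0$, and at limit stages we take unions.

Given $f_\alpha$, the inductive hypothesis supplies some lift $f'\colon X_{\alpha+1}\to E$. Apply it also to $X_\alpha$ and the $\mathcal T$-trivial map
$$E^{\mathbb I}\to(E\times E)\times_{B\times B}B^{\mathbb I}.$$
This gives a homotopy $f'|_{X_\alpha}\simeq f_\alpha$ over the constant homotopy at $g$. By Step 2, it extends to a homotopy on $X_{\alpha+1}$ that starts at $f'$ and still lies over the constant homotopy. Let $f_{\alpha+1}$ be its endpoint.

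This completes the induction. Taking $N=H(\theta)$ gives $X_N=X$. ∎

**Corollary 5.4.** *For some regular $\kappa\geq\lambda$, the equivalences of $\mathcal K$ are closed under $\kappa$-filtered colimits.*

*Proof.* Choose $\kappa$ such that $\mathcal K(T,-)$ preserves $\kappa$-filtered colimits for every $T\in\mathcal T$. Let $f$ be a $\kappa$-filtered colimit of equivalences. Then each $\mathcal K(T,f)$ is an equivalence. Since $f=v_fd_f$ and $d_f$ is an equivalence, $v_f$ is $\mathcal T$-trivial. By Proposition 5.3, $v_f$ is an equivalence, and hence so is $f$. ∎

### 5.3. Homotopy colimits

For $X\colon\mathcal D\to\mathcal K$, an object $A$ and a weight $V\colon\mathcal D^{\mathrm{op}}\to\mathbf{sSet}$, write
$$\Phi(V)=\mathrm{Hom}(V,\mathcal K(X-,A)).$$
Let $W\to1$ be a pointwise trivial fibration with cellular domain. By definition, $\operatorname{colim}X$ is a *homotopy colimit* if $\Phi(1)\to\Phi(W)$ is an equivalence for all $A$.

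For accessible 2-categories with flexible limits, the next lemma is contained in [BL, Proposition A.1], whose proof also uses the diagram $A^W$ below.

**Lemma 5.5.** *Let $\mathcal D$ be a small connected category. Let $\mathcal K$ be any locally fibrant category with powers and $\mathcal D$-colimits. If $\mathcal D$-colimits of pointwise equivalences are equivalences, then $\mathcal D$-colimits are homotopy colimits.*

*Proof.* Fix $X$ and $A$. Choose a cellular replacement $Q\to\mathcal D(-,-)$ on $\mathcal D^{\mathrm{op}}\times\mathcal D$. For $Y\colon\mathcal D\to\mathcal K$, it induces a natural map
$$n\colon\ \mathrm{Nat}(Y):=\mathrm{Hom}(\mathcal D(-,-),\mathcal K(X-,Y-))\longrightarrow \mathrm{Coh}(Y):=\mathrm{Hom}(Q,\mathcal K(X-,Y-)).$$
Since $Q$ is cofibrant, $\mathrm{Coh}$ takes values in quasi-categories and sends pointwise equivalences to equivalences.

For a weight $V$, let $A^V$ be the diagram $d\mapsto A^{Vd}$, and put $(Q\otimes V)(c)=\int^dQ(c,d)\times Vd$. Then
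$$\mathrm{Nat}(A^V)=\Phi(V),\qquad \mathrm{Coh}(A^V)=\Phi(Q\otimes V),$$
and $n$ is induced by the canonical map $\varepsilon\colon Q\otimes V\to V$.

The weight $Q\otimes V$ is cofibrant, because each cell of $Q$ contributes a map $(\partial\Delta^k\to\Delta^k)\times Vd\times\mathcal D(-,c)$.

The map $Q(c,-)\to\mathcal D(c,-)$ is a weak equivalence between projectively cofibrant diagrams. Taking colimits shows that $Q\otimes1\to1$ is a pointwise weak equivalence. Lift it to $\varphi\colon Q\otimes1\to W$. This is a weak equivalence between cofibrant weights, so
$$\varphi^*\colon\mathrm{Nat}(A^W)\to\mathrm{Coh}(\Delta A)$$
is an equivalence.

Let $k\colon A^W\to\Delta A'$ be a colimit cocone. The map $\eta\colon\Delta A\to A^W$ is a pointwise equivalence. By hypothesis, and since $\mathcal D$ is connected, $k\eta=\Delta a$ for an equivalence $a\colon A\to A'$. Consider
$$\mathrm{Nat}(\Delta A)\xrightarrow{\ \eta_*\ }\mathrm{Nat}(A^W)\xrightarrow{\ k_*\ }\mathrm{Nat}(\Delta A')\xrightarrow{\ n\ }\mathrm{Coh}(\Delta A').$$
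The composite of the first two maps is $\mathcal K(\operatorname{colim}X,a)$, which is an equivalence.

The maps $\varepsilon\colon Q\otimes W\to W$ and $Q\otimes W\to Q\otimes1\xrightarrow{\varphi}W$ are homotopic, because their domain is cofibrant and $W\to1$ is a trivial fibration. Hence
$$nk_*=k_*n\simeq k_*\eta_*\varphi^*=\mathrm{Coh}(\Delta a)\,\varphi^* .$$
So the composite of the last two maps is also an equivalence. By two-out-of-six, $\eta_*\colon\Phi(1)\to\Phi(W)$ is an equivalence. ∎

**End of the proof of Theorem B.** Lemma 5.2 gives (A2). Corollary 5.4 and Lemma 5.5 give (A3). Uniqueness follows from (a). The final characterization follows from (a), (b) and Theorem A, since idempotents split in accessible categories. ∎

These results also remove a hypothesis from [BL, Corollary 5.6 and Examples 5.7], where normality of all representable isofibrations is assumed.

**Corollary 5.6.** *Let $\mathcal K$ be an accessible 2-category with flexible limits, whose retract equivalences (equivalences with a section) are closed under $\lambda$-filtered colimits for some $\lambda$. Then every representable isofibration is normal, and $\mathcal K$ is an accessible 2-cosmos.*

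*Proof.* The category $\mathcal K$ is accessible as a simplicial category [BL, proof of Proposition 5.3]. A map $f\colon E\to B$ is a representable isofibration if and only if the comparison $E^{\mathbb I}\to L_f$ is a retract equivalence [BL, Proposition 3.9]. This construction preserves sufficiently filtered colimits, so representable isofibrations are closed under them. Now apply Lemma 4.1 and Theorem B. ∎

## 6. Proof of Theorem C

A map $p$ in a 2-category is a *discrete isofibration* if each invertible 2-cell with domain $pf$ has a unique invertible lift with domain $f$. These maps are closed under composition, products and pullback. Uniqueness of lifts also gives cancellation: if $q$ and $qp$ are discrete isofibrations, so is $p$.

**The 2-cosmos structure.** Let $\mathcal P$ be the class described in Theorem C. It consists of representable isofibrations. It contains the discrete isofibrations (take $C=1$) and the maps $E\to1$ (take $c=1_E$), and it is closed under products.

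It is closed under composition, by considering $E'\to E\times C'\to B\times C\times C'$. To pull $p$ back along $B'\to B$, pull $(p,c)$ back along $B'\times C\to B\times C$. So this pullback exists and lies in $\mathcal P$.

By [BL, Lemma 3.5], a class with these properties is closed under Leibniz powers by injective-on-objects functors. By the 2-categorical form of the axioms [BL, Proposition 2.2], only towers remain.

Let $(p_n,c_n)\colon E_{n+1}\to E_n\times C_n$ be discrete isofibrations, and put $D_n=E_n\times\prod_{k\geq n}C_k$. The induced maps $D_{n+1}\to D_n$ are discrete isofibrations. The towers $(D_n)$ and $(E_n)$ have the same cones, because the $C_k$-component of a cone is determined by its $E_{k+1}$-component.

Pull back $\prod_nD_n\to\prod_nD_0$ along the diagonal. This gives the wide pullback $P$ of the $D_n$ over $D_0$, and $P\to D_0$ is a discrete isofibration. Let $s\colon P\to P$ have $n$-th component $P\to D_{n+1}\to D_n$.

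The diagonal $P\to P\times_{D_0}P$ is a discrete isofibration, by cancellation. Its pullback $F$ along $(1,s)$ therefore exists, and it is the limit of the tower. The composite
$$F\to P\to D_0=E_0\times\prod_kC_k$$
is a discrete isofibration. So $F\to E_0$ lies in $\mathcal P$.

**Algebras.** Let $T$ be a 2-monad, with unit $\eta$ and multiplication $\mu$, on a complete 2-category $\mathcal L$. By [BKP, §2], $T\text{-Alg}$ has PIE limits, including products and powers, and the forgetful 2-functor preserves them. We must construct pullbacks of discrete isofibrations.

Let $p\colon(E,e)\to(B,b)$ be a discrete isofibration and $g\colon(C,c)\to(B,b)$ a pseudomorphism. Write their constraints as $\bar p\colon b\,Tp\cong pe$ and $\bar g\colon b\,Tg\cong gc$.

A map $p$ is a discrete isofibration exactly when $E^{\mathbb I}\to L_p$ is invertible. Hence $p$ is also one in $\mathcal L$. Form the pullback $F$ in $\mathcal L$, with projections $\pi\colon F\to E$ and $\pi'\colon F\to C$.

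There is a unique invertible 2-cell $\bar\pi\colon e\,T\pi\cong e'$ with
$$(p\bar\pi)\circ(\bar p\,T\pi)=\bar g\,T\pi'.\tag{5}$$
Put $f=(e',c\,T\pi')\colon TF\to F$.

Whiskering (5) with $\eta_F$ shows that $\bar\pi\eta_F$ lifts an identity, so it is an identity. It follows that $f\eta_F=1$.

Next consider the 2-cells $\bar\pi\mu_F$ and $(\bar\pi\,Tf)\circ(e\,T\bar\pi)$, which have the same domain. Apply $p$ to each, and precompose with the invertible 2-cell
$$\bar p\,\mu_E\,T^2\pi=\big((\bar p\,Te)\circ(b\,T\bar p)\big)\,T^2\pi .$$
By (5) and interchange, the results are $\bar g\,\mu_C\,T^2\pi'$ and $\big((\bar g\,Tc)\circ(b\,T\bar g)\big)T^2\pi'$. These agree because $g$ is a pseudomorphism.

By uniqueness of lifts, the two original 2-cells agree, and so $\pi f\mu_F=\pi f\,Tf$. Also $\pi'f\mu_F=\pi'f\,Tf$, because $C$ is an algebra. Thus $(F,f)$ is a strict algebra, $(\pi,\bar\pi)$ is a pseudomorphism and $\pi'$ is strict. Equation (5) says that $p\pi=g\pi'$ in $T\text{-Alg}$.

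Let $x\colon X\to E$ and $y\colon X\to C$ be pseudomorphisms with $px=gy$, inducing $z\colon X\to F$ in $\mathcal L$. A constraint $\bar z$ giving $\pi z=x$ and $\pi'z=y$ must have components
$$\pi\bar z=\bar x\circ(\bar\pi\,Tz)^{-1},\qquad \pi'\bar z=\bar y .$$
By (5) and $px=gy$, these agree over $B$. So they define a unique invertible $\bar z$.

The coherence axioms for $\bar z$ follow from those for $x$ and $y$, since $\pi$ and $\pi'$ are jointly faithful. For the same reason, a 2-cell into $F$ is an algebra 2-cell exactly when both its components are. So $F$ is the pullback in $T\text{-Alg}$. ∎

## 7. Proof of Theorem D

**Lemma 7.1.** *Suppose the homs of $\mathcal K$ are $k$-coskeletal, and $\mathcal K$ has products and $n$-inserters for $1\leq n\leq k$. Then $\mathcal K$ has cellular limits.*

*Proof.* An $m$-cell contributes no simplices of dimension less than $m$. So a cellular weight has a filtration $W^0\subseteq W^1\subseteq\cdots$ in which $W^n$ is obtained by attaching all the $n$-cells at once.

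The $W^0$-weighted limit is a product. The $W^n$-weighted limit is an $n$-inserter, with $B$ the $W^{n-1}$-weighted limit and $A$ a product indexed by the $n$-cells. For $n>k$ nothing changes, since $Y^{\Delta^n}\to Y^{\partial\Delta^n}$ is invertible for $k$-coskeletal $Y$. ∎

In a 2-category the homs are 2-coskeletal, 1-inserters are inserters, and 2-inserters are equifiers. So PIE limits give cellular limits.

In both examples we construct a category $\mathcal C$ with colimits and take $\mathcal K=\mathcal C^{\mathrm{op}}$. Projections from 1-inserters are isofibrations in any ∞-cosmos. To exclude every ∞-cosmos structure, it therefore suffices to find a chain of 1-coinserters in $\mathcal C$ that has no colimit.

### (a) Graphs without infinite paths

Regard a reflexive directed graph as its set of edges, identifying each vertex with its degenerate edge. Let $\sigma$ denote the source operator. Graph maps may collapse edges.

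The objects of $\mathcal C$ are the graphs with no infinite forward path $e_0,e_1,\dots$ of nondegenerate edges. An $n$-simplex of $\mathcal C(X,Y)$ is a family of functions $h_{ij}\colon X\to Y$, for $0\leq i\leq j\leq n$, such that each $h_{ii}$ is a graph map and
$$\sigma h_{ij}=h_{ij}\sigma=h_{ii}\sigma .$$
Simplicial operators act by reindexing, and composition is componentwise.

The homs are 1-coskeletal, and their vertices are the graph maps. A 1-simplex from $f$ to $g$ is a choice, for each nondegenerate $e\in X$, of an edge of $Y$ with source $f\sigma e$. Such a choice always exists. So each hom is empty or a contractible Kan complex.

Disjoint unions are enriched coproducts. Idempotents split through their subgraphs of fixed points.

Given $f,g\colon A\to E$, form $E'$ by adding to $E$, for each nondegenerate $a\in A$, a new edge $\omega(a)$ from $f\sigma a$ to a new vertex. No infinite nondegenerate path can use a new edge, so $E'\in\mathcal C$. The family $\omega$ is a 1-simplex from $f$ to $g$ in $\mathcal C(A,E')$. It induces a map
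$$\mathcal C(E',Y)\longrightarrow\mathcal C(E,Y)\times_{\mathcal C(A,Y)^{\partial\Delta^1}}\mathcal C(A,Y)^{\Delta^1}.\tag{6}$$

Both sides are 1-coskeletal, and (6) is bijective on vertices by construction. Fix two vertices, with restrictions $k,k'\colon E\to Y$. A 1-simplex between them on the right consists of:

- a 1-simplex $k\to k'$ in $\mathcal C(E,Y)$;
- a 1-simplex $kf\to k'g$ in $\mathcal C(A,Y)$, which is the diagonal of the square $\Delta^1\times\Delta^1$.

The map (6) sends a 1-simplex $h$ to $(h|_E,h\omega)$. This is a bijection, because the nondegenerate edges of $E'$ are those of $E$ together with the $\omega(a)$. So $E'$ is the 1-coinserter. By Lemma 7.1, $\mathcal C^{\mathrm{op}}$ has cellular limits.

Let $P_n$ be the path with $n$ nondegenerate edges. The inclusion $P_n\to P_{n+1}$ is the 1-coinserter of two copies of the map $P_1\to P_n$ constant at the last vertex.

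A cocone from this chain to $Y$ is an infinite path in $Y$, so it has finitely many nondegenerate terms. If a universal cocone had $m$ such terms, every cocone would have at most $m$. But there is a cocone to $P_{m+1}$ with $m+1$ of them. So the chain has no colimit. ∎

### (b) A 2-category with PIE limits

A *system* consists of sets $X=X_0\supseteq X_1\supseteq\cdots$, a set $Y$, and functions $a_n,b_n\colon X_n\to Y$ such that
$$X_{n+1}=\{x\in X_n: a_nx=b_nx\}.$$
A morphism of systems is a pair of functions, on $X$ and on $Y$, preserving the subsets $X_n$ and the operations. The *height* of $x$ is $\sup\{n:x\in X_n\}$, which may be infinite.

We first describe the coequalizer of two morphisms $\varphi,\psi$ into $(X,Y)$. Let $X'$ be the coequalizer of their $X$-components. Let $Y'$ be the quotient of $Y$ that identifies $\varphi y$ with $\psi y$, and also identifies $a_nx$ with $a_nx'$ and $b_nx$ with $b_nx'$ whenever $x,x'\in X_n$ have the same image in $X'$.

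For $\xi\in X'$, let $m(\xi)$ be the supremum of the heights of its members. Then $a_n\xi$ and $b_n\xi$ are defined in $Y'$ for finite $n\leq m(\xi)$, and they agree for $n<m(\xi)$.

Give $\xi$ height $m(\xi)$, with one exception. If $m=m(\xi)$ is finite and $a_m\xi=b_m\xi$, give it height $m+1$, and adjoin to $Y'$ two distinct new elements $a_{m+1}\xi$ and $b_{m+1}\xi$.

Any morphism coequalizing $\varphi$ and $\psi$ factors through the two quotients. It sends an exceptional $\xi$ to an element of height at least $m+1$, so it extends uniquely to the new elements. Thus we have constructed the coequalizer. Observe that

$$\text{a class of infinite height is infinite or contains an element of infinite height.}\tag{7}$$

An object of $\mathcal C$ is a system together with a surjection $S\to X$ whose fibres over elements of infinite height are infinite. A morphism is a morphism of systems together with a compatible function on the sets $S$. There is exactly one 2-cell between two morphisms if they agree on systems, and none otherwise.

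Coproducts are disjoint unions, and coequifiers are identities. The coinserter of two morphisms is obtained by keeping $S$ and taking the coequalizer of systems. It lies in $\mathcal C$ by (7). Its one- and two-dimensional universal properties follow from the universal property of that coequalizer. So $\mathcal C^{\mathrm{op}}$ has PIE limits.

Let $E_n$ have $S=X=\{x\}$, with $x$ of height $n$, and let its set $Y$ consist of the $n+2$ distinct elements $a_0x,\dots,a_nx,b_nx$. Morphisms $E_n\to Z$ correspond to elements of $S_Z$ lying over elements of height at least $n$.

The map $E_n\to E_{n+1}$ is the coinserter of the two morphisms that select $a_nx$ and $b_nx$, defined on the object with $S=X=\emptyset$ and $Y$ a point.

A colimit of this chain would be a universal pair $(Z,s)$, with $s\in S_Z$ lying over an element of infinite height. The fibre containing $s$ is infinite. Transposing two other elements of it gives a non-identity automorphism of $Z$ that fixes $s$, contradicting universality. So the chain has no colimit. ∎

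## References

Numbering in [BL] and [BL′] follows the arXiv versions.

- **[AR]** J. Adámek and J. Rosický, *Locally Presentable and Accessible Categories*, Cambridge University Press, 1994.
- **[B]** J. Bourke, *Accessible aspects of 2-category theory*, J. Pure Appl. Algebra 225 (2021), 106519.
- **[BKP]** R. Blackwell, G. M. Kelly and A. J. Power, *Two-dimensional monad theory*, J. Pure Appl. Algebra 59 (1989), 1–41.
- **[BKPS]** G. J. Bird, G. M. Kelly, A. J. Power and R. H. Street, *Flexible limits for 2-categories*, J. Pure Appl. Algebra 61 (1989), 1–27.
- **[BL]** J. Bourke and S. Lack, *On 2-categorical ∞-cosmoi*, arXiv:2305.16002.
- **[BL′]** J. Bourke and S. Lack, *Accessible ∞-cosmoi*, J. Pure Appl. Algebra 227 (2023), 107255; arXiv:2111.00147.
- **[BLV]** J. Bourke, S. Lack and L. Vokřínek, *Adjoint functor theorems for homotopically enriched categories*, Adv. Math. 412 (2023), 108812.
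- **[CKR]** S. Cox, M. Kamsma and J. Rosický, *Cellular generation revisited*, arXiv:2606.11030.
- **[CM]** M. Capucci and D. J. Myers, *Contextful arrows via wreath products*, arXiv:2410.21889.
- **[GT]** N. Gambino and G. Tendas, *Isoregular theories, accessible 2-categories, and free constructions*, arXiv:2606.26717.
- **[RV]** E. Riehl and D. Verity, *Elements of ∞-Category Theory*, Cambridge University Press, 2022.
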